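\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Tm}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Le}{{\rm Le}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}
\begin{document}
\title{Sharp Enhancement of the Burning Rate by Periodic Flows\\ at an Arbitrary Lewis Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the bulk burning rate for the thermo-diffusive combustion system in a periodic incompressible flow, with Arrhenius kinetics and an arbitrary Lewis number. In two dimensions it lies between two constant multiples of the square root of the effective diffusivity, and the constants do not depend on the flow. In particular, it grows linearly with the amplitude $U$ of a percolating flow, and as $U^{1/4}$ in a cellular flow. In three dimensions the same law holds up to a factor $\sqrt{\log U}$. In every dimension, flows that enhance diffusion maximally give linear speed-up. The system has no comparison principle. The proof uses instead a local limit theorem that is uniform in the flow, and an induction on ignition times.
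\end{abstract}

\section{Introduction}

A premixed flame consumes its fuel much faster in a stirred gas than in a gas at rest. A basic task of combustion theory is to predict the size of this effect from the flow. At constant density the standard model is the following system for the temperature $T$ and the fuel concentration $Y$:
\begin{equation}\label{sys}
\begin{aligned}
T_t+u\cdot\nabla T&=\Delta T+g(T)Y,\\
Y_t+u\cdot\nabla Y&=\kappa\Delta Y-g(T)Y,\qquad \kappa=1/\Le .
\end{aligned}
\end{equation}
The Lewis number $\Le\in(0,\infty)$ is the ratio of the diffusivities of heat and fuel. We pose (\ref{sys}) in the cylinder $\Omega=\R_x\times\Tm^{n-1}_y$, where $n\ge2$ and $\Tm=\R/\mathbb Z$, and write $\xi=(x,y)$. Throughout, the flow $u(\xi)$ is Lipschitz, has period one in each variable, and satisfies
\[
\nabla\cdot u=0,\qquad \int_{\Tm^n}u\,d\xi=0 .
\]
Its amplitude $U=\|u\|_\infty$ is arbitrary. The initial data are continuous, take values in $[0,1]$, and are front-like: $(T_0,Y_0)$ equals $(1,0)$ for $x\le-x_*$ and $(0,1)$ for $x\ge x_*$, with some $x_*>0$. We fix a number $E_0$ such that $\int_\Omega|T_0+Y_0-1|\,d\xi\le E_0$.

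The reaction rate $g$ is locally Lipschitz, and we always assume that
\begin{equation}\label{gup}
0\le g(T)\le g_1T .
\end{equation}
Then (\ref{sys}) has a unique global solution, with $T\ge0$ and $0\le Y\le1$. Our main hypothesis is that for some $g_0,A>0$
\begin{equation}\label{arr}
g(T)\ge g_0e^{-A/T}\qquad\hbox{for all }T>0 .
\end{equation}
This covers the Arrhenius law with any activation energy, as well as kinetics that are linear (the KPP case) or of power type near $T=0$. No monotonicity is required. Following \cite{CKOR}, we measure the speed of combustion by the bulk burning rate and its time average,
\[
V(t)=\int_\Omega g(T)Y\,d\xi,\qquad \langle V\rangle_t=\frac1t\int_0^tV(s)\,ds .
\]
We write $\underline V$ and $\overline V$ for the lower and upper limits of $\langle V\rangle_t$ as $t\to\infty$.

The flow will enter our bounds through its effective diffusivity along the cylinder. For $\nu>0$ let $X_\nu=x+\chi_\nu$, with $\chi_\nu$ periodic and of mean zero, solve $\nu\Delta X_\nu+u\cdot\nabla X_\nu=0$. Set
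\[
D_\nu=\nu\int_{\Tm^n}|\nabla X_\nu|^2d\xi,\qquad D=D_1\ge1,\qquad \Le_{\rm eff}=D_1/D_\kappa .
\]

Nearly all rigorous results on flow enhancement concern $\Le=1$. In that case $T+Y=1$ if this holds initially, and (\ref{sys}) becomes a single equation that obeys the comparison principle. Constantin, Kiselev, Oberman and Ryzhik \cite{CKOR} proved that percolating flows speed up KPP reactions linearly in $U$. Kiselev and Ryzhik \cite{KR1} extended this to Arrhenius and ignition reactions, and obtained the lower bound $U^{1/5}$ for cellular flows. The rate $U^{1/4}$, predicted by Audoly, Berestycki and Pomeau \cite{ABP}, was proved for KPP reactions by Novikov and Ryzhik \cite{NR}. Finally, the front speed in any planar periodic flow was shown to be comparable to $\sqrt D$, by Ryzhik and Zlato\v s \cite{RZ} for KPP reactions and by Zlato\v s \cite{Z2} in general. It is also shown in \cite{Z2} that for $n\ge3$ this comparison cannot hold with constants independent of the flow.

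Much less is known when $\Le\ne1$, although this is the usual situation in real mixtures. Kiselev and Ryzhik \cite{KR2} bounded the burning rate from above by that of a scalar problem. Fronts and their speeds in shear flows have been studied for KPP kinetics \cite{BHKR,Gi,HR}, where the linearization ahead of the front determines the speed. For the Arrhenius law this linearization contains no reaction at all. Work on the Cauchy problem with general kinetics has concentrated on upper bounds for the temperature \cite{CX,LRR,MP}. Formal asymptotics \cite{DPA,RD} show that a flow can change the effective Lewis number drastically. We know of no published lower bound that captures the enhancement of Arrhenius combustion by a flow when $\Le\ne1$.

We ask whether the enhancement laws above are properties of the combustion system, or only of its scalar reduction. The answer is that they hold at every Lewis number.

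\begin{thm}\label{thm1}
Let $n=2$, let $\Le>0$, and assume (\ref{arr}). Then for every flow $u$
\begin{equation}\label{law}
c\sqrt D\le\underline V\le\overline V\le C\sqrt D .
\end{equation}
The constant $c>0$ depends only on $\Le$, $g_0$, $A$ and $E_0$, and $C$ depends only on $\Le$ and $g_1$.
\end{thm}

The upper bound in (\ref{law}) is essentially contained in \cite{KR2,RZ}. The substance of the theorem is that the lower bound has the same order, uniformly in the flow. In higher dimensions we have the following result.

\begin{thm}\label{thm2}
Let $\Le>0$ and assume (\ref{arr}). If $n=3$, then for every flow $u$
\[
c\sqrt{\frac{D}{\log(e+U)}}\le\underline V\le\overline V\le C\sqrt{D\log(e+U)} .
\]
For any $n\ge2$ we also have $cD(D+U^2)^{-1/2}\le\underline V\le\overline V\le C(D+U^2)^{1/2}$. The constants depend only on $n$ and on the parameters listed in Theorem~\ref{thm1}.
\end{thm}

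Thus in both physical dimensions the exponent of the speed-up is found from a linear cell problem, and does not depend on the Lewis number. In the next statement $V\asymp F(U)$ means that $\underline V$ and $\overline V$ are both comparable to $F(U)$ for large $U$.

\begin{corollary}\label{cor1}
Let $\Le>0$, assume (\ref{arr}), and let $u=Uv$ with a fixed smooth profile $v$.

(i) If some $w\in H^1(\Tm^n)$ satisfies $v\cdot\nabla w=0$ and $\int v_1w\ne0$, then $V\asymp U$. This includes shear and percolating flows. If $n=2$ and there is no such $w$, then $\overline V=o(U)$.

(ii) Let $n=2$ and let $v$ be a non-degenerate cellular flow: its stream function has only non-degenerate critical points, and the complement of its zero set has only bounded components. Then $V\asymp U^{1/4}$.

(iii) Let $n=2$. If $v\cdot\nabla\phi=v_1$ has a solution in $H^1(\Tm^2)$, then $V\asymp1$. Otherwise $\underline V\to\infty$ as $U\to\infty$.
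\end{corollary}

There are two main difficulties. The first is that the fuel might become exhausted in a region too cold to burn, which would cut the flame off from its supply. To exclude this we use the fact that the heat $T$ and the product $1-Y$ are generated by the same source. We compare the two resulting potentials at all scales in the past of each point that ignites.

The second difficulty is that this comparison needs Gaussian asymptotics for a passive scalar at times which do not grow with $U$, or grow only logarithmically. Classical homogenization does not provide them. Pointwise bounds of this kind are in fact false, since a particle can stay inside one cell while typical particles cross $\sqrt D$ cells. We prove an averaged local limit theorem, Proposition~\ref{prop1}, that has the required uniformity. It strengthens, for $n=2$, the short-time diffusivity bound of \cite{Z2}, and may be useful elsewhere.

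Section~\ref{sec:main} states the general result and a version for ignition kinetics. Sections~\ref{sec:corr} and~\ref{sec:diff} treat the passive scalar. Sections~\ref{sec:react} and~\ref{sec:depl} contain the two nonlinear estimates, and Section~\ref{sec:put} combines them.

\section{Periodic flows: the main result}\label{sec:main}

Theorems~\ref{thm1} and~\ref{thm2} are cases of one statement, which also shows that the flame never pauses for long. Choose $\Lambda\ge1$ in either of the following ways:
\begin{itemize}
\item[(A)] $n=2$ and $\Lambda=1$, or $n=3$ and $\Lambda=\log(e+U)$;
\item[(B)] $n\ge2$ and $\Lambda=1+U^2/D$.
\end{itemize}

\begin{thm}\label{thm3}
Assume (\ref{arr}). There is $\tau_0$, depending only on $n$, $\Le$, $g_0$, $A$ and $E_0$, such that for every flow $u$
\begin{equation}\label{low}
\int_t^{t+\tau_0\Lambda}V(s)\,ds\ge\sqrt{\Lambda D}\qquad\hbox{for all }t\ge0 .
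\end{equation}
Moreover, $\overline V\le C(n,\Le,g_1)\sqrt{\Lambda D}$, and this upper bound does not require (\ref{arr}).
\end{thm}

For ignition kinetics we obtain the same conclusion in a restricted range.

\begin{thm}\label{thm4}
In place of (\ref{arr}), assume that $g\ge g_0>0$ on $[\theta,\infty)$, and fix $\eps>0$. Then (\ref{low}) holds for all flows with $1\le\Le_{\rm eff}\le(\theta+2\eps)^{-2}$. Here $\tau_0$ depends only on $n$, $\Le$, $g_0$, $\eps$ and $E_0$.
\end{thm}

\noindent{\it Remarks.} 1. For a shear flow $D_\nu=\nu+bU^2/\nu$ with $b>0$, so $\Le_{\rm eff}\to1/\Le$ as $U\to\infty$. For a non-degenerate cellular flow $\Le_{\rm eff}\to\sqrt\Le$, by \cite{Ko} and the scaling $D_\nu(U)=\nu D_1(U/\nu)$. So Theorem~\ref{thm4} gives $V\asymp U$ in the first case if $\theta^2<\Le\le1$, and $V\asymp U^{1/4}$ in the second if $1\le\Le<\theta^{-4}$. We make no claim for ignition kinetics outside the range of Theorem~\ref{thm4}.

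2. A flow with period $1/N$ also has period one. By rescaling, (\ref{law}) is therefore uniform over all cell sizes up to any fixed multiple of the laminar front width. We do not determine the sharp dependence on the size of larger cells.

\medskip
\noindent{\bf Proof of Theorems~\ref{thm1}, \ref{thm2} and Corollary~\ref{cor1}.} Summing (\ref{low}) over consecutive intervals gives $\underline V\ge\tau_0^{-1}\sqrt{D/\Lambda}$, and both theorems follow. The corollary then follows from three known facts about $D$. The ratio $D/U^2$ converges to $\sup_w(\int v_1w)^2/\|\nabla w\|_2^2$, taken over non-constant $w\in H^1(\Tm^n)$ with $v\cdot\nabla w=0$ \cite[Theorem 1.2]{Z1}. In case (ii), $D/\sqrt U$ has a positive finite limit \cite{Ko}. Finally, $D$ stays bounded if the equation in (iii) is solvable, and tends to infinity otherwise \cite[Proposition 1.2]{RZ}. $\Box$

\medskip
Set $d_\nu=D_\nu/D$ and $d=d_\kappa=1/\Le_{\rm eff}$. The following standard fact keeps $d$ away from zero and infinity.

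\begin{lemma}\label{lem1}
The number $d$ lies between $\kappa$ and $1/\kappa$.
\end{lemma}
{\bf Proof.} The periodic function $\eta=X_1-X_\kappa$ satisfies $u\cdot\nabla\eta=\kappa\Delta X_\kappa-\Delta X_1$. Multiplying by $\eta$ and integrating, we get
\[
D_1+D_\kappa=(1+\kappa)\int\nabla X_1\cdot\nabla X_\kappa\le(1+\kappa)\sqrt{D_1D_\kappa/\kappa}.
\]
This says that $d^{1/2}+d^{-1/2}\le\kappa^{1/2}+\kappa^{-1/2}$. $\Box$

\medskip
We now pass to the units used in the rest of the paper. Put
\[
L=\sqrt{\Lambda D},\qquad z=x/L,\qquad dm=d\xi/L,
\]
and {\it measure time in units of $\Lambda$}. With $Z=1-Y$ and $\rho=\Lambda g(T)Y$, the system becomes
\begin{equation}\label{resc}
T_t+\Lambda u\cdot\nabla T=\Lambda\Delta T+\rho,\qquad Z_t+\Lambda u\cdot\nabla Z=\Lambda\kappa\Delta Z+\rho .
\end{equation}
The bound (\ref{low}) becomes
\begin{equation}\label{goal}
\int_t^{t+\tau_0}\!\!\int_\Omega\rho\,dm\,ds\ge1 .
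\end{equation}
For $\nu\in\{1,\kappa\}$ let $S_t=S^\nu_t$ be the solution operator of $f_t+\Lambda u\cdot\nabla f=\Lambda\nu\Delta f$. It describes the motion of a particle
\[
d\xi_t=\Lambda u(\xi_t)\,dt+\sqrt{2\nu\Lambda}\,dB_t ,
\]
in the sense that $\int\phi\,S_tf\,dm=\int f(\xi)\,\E_\xi\phi(\xi_t)\,dm$. We write $z_t$ for the $z$-coordinate of $\xi_t$. Norms of functions on $\Omega$ are taken with respect to $m$, and norms of periodic functions with respect to Lebesgue measure on $\Tm^n$. The constants $C,c>0$ never depend on the flow. In Sections~\ref{sec:corr} and~\ref{sec:diff} they depend only on $n$ and $\Le$, unless we say otherwise.

\section{Periodic flows: bounds on the correctors}\label{sec:corr}

Let $\cL=\nu\Delta+u\cdot\nabla$, and let $P_s=e^{s\cL}$ act on periodic functions. The drift drops out of the energy identity. Hence the Nash and Poincar\'e inequalities give, uniformly in $u$,
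\begin{equation}\label{nash}
\Big\|P_s\phi-\int_{\Tm^n}\phi\Big\|_\infty\le Ce^{-cs}\|\phi\|_1,\qquad s\ge1,
\end{equation}
and the same holds for the adjoint; see, for example, \cite[Lemma 5.6]{CKRZ}.

In case (A) we will select a good cross-section and then apply the maximum principle, a device that comes from \cite{NR,RZ}. For $n=3$ the next lemma is a form of the Brezis--Gallouet inequality \cite{BG}.

\begin{lemma}\label{lem2}
In case (A), for every $\phi\in H^2(\Tm^n)$ there is $\bar x$ such that
\[
\sup_y|\phi(\bar x,y)|\le C\sqrt\Lambda\,\|\phi\|_{H^1}+C(e+U)^{-2}\|\phi\|_{H^2}.
\]
\end{lemma}
{\bf Proof.} Choose $\bar x$ so that the $H^1$ and $H^2$ norms of $\phi(\bar x,\cdot)$ are at most twice those of $\phi$. Split its Fourier series at $|j|=N=(e+U)^2$ and apply the Cauchy--Schwarz inequality. For $j\in\mathbb Z^{n-1}$ we have $\sum_{|j|\le N}(1+|j|^2)^{-1}\le C\Lambda$ and $\sum_{|j|>N}|j|^{-4}\le CN^{-2}$. $\Box$

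\begin{lemma}\label{lem3}
For $t\ge1$, $R\ge0$ and every starting point $\xi$,
\begin{equation}\label{mom}
|\E_\xi(z_t-z_0)|\le C,\qquad |\E_\xi(z_t-z_0)^2-2d_\nu t|\le C\sqrt t,
\end{equation}
\begin{equation}\label{tail}
\Pb_\xi\Big(\sup_{s\le t}|z_s-z_0|\ge R\Big)\le Ce^{-cR/\sqrt t}.
\end{equation}
\end{lemma}
{\bf Proof.} Write $X=X_\nu$ and $\chi=\chi_\nu$. Let $\alpha=\nu|\nabla X|^2$, so that $\int\alpha=D_\nu\le CD$, and define
\[
\psi=\int_0^\infty(P_s\alpha-D_\nu)\,ds,\qquad\hbox{so that}\qquad \cL\psi=D_\nu-\alpha,\quad\int\psi=0 .
\]
Since $\alpha\ge0$, (\ref{nash}) gives $\psi\ge-CD$. The process $M_t=(X(\xi_t)-X(\xi_0))/L$ is a continuous martingale, and
\begin{equation}\label{qv}
\E_\xi M_t^2=\frac2{L^2}\int_0^{\Lambda t}P_s\alpha\,ds=2d_\nu t+\frac2{L^2}(\psi-P_{\Lambda t}\psi)(\xi).
\end{equation}
We claim that
\begin{equation}\label{corr}
\|\chi\|_\infty\le CL,\qquad\|\psi\|_\infty\le CL^2 .
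\end{equation}

Consider case (A). We have $\|\chi\|_{H^1}\le C\sqrt D$, and the equation gives $\|\chi\|_{H^2}\le CU\sqrt D$. By Lemma~\ref{lem2}, $|\chi|\le CL$ on some cross-section $x=\bar x$, hence also on $x=\bar x+1$. The maximum principle for $X$ between these sections gives the first bound in (\ref{corr}).

Next, $\nu\|\nabla\psi\|_2^2=\int\alpha\psi\le CD\|\psi\|_\infty$. By the Sobolev inequality $\|\alpha\|_2\le C(1+U)^2D$, so
\[
\|\psi\|_{H^2}\le CU\sqrt{D\|\psi\|_\infty}+C(1+U)^2D .
\]
Lemma~\ref{lem2} gives a new section $x=\bar x$ on which $|\psi|\le CL\|\psi\|_\infty^{1/2}+CD$. The function $F=\frac12(X-\bar x)^2+\psi$ satisfies $\cL F=D_\nu>0$. The maximum principle for $\bar x\le x\le\bar x+1$ yields $\psi\le F\le CL^2+CL\|\psi\|_\infty^{1/2}$. Together with $\psi\ge-CD$, this proves the second bound.

In case (B) we have $L^2=D+U^2$. The formula $\chi=\int_0^\infty P_su_1\,ds$ and (\ref{nash}) give $\|\chi\|_\infty\le CU\le CL$. The equation of the particle then gives $\E_\xi M_{1/\Lambda}^2\le C$. By the first equality in (\ref{qv}), $\int_0^1P_s\alpha\,ds\le CL^2$. The rest of the integral defining $\psi$ is $O(D)$ by (\ref{nash}). This proves (\ref{corr}).

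Thus $|M_t-(z_t-z_0)|\le C$ and $\E_\xi M_t^2=2d_\nu t+O(1)$, which gives (\ref{mom}). By Doob's inequality, $\Pb_\xi(\sup_{s\le t}|M_s|\ge C_1\sqrt t)\le1/e$ for all $\xi$ and a suitable $C_1$. The strong Markov property then bounds the probability of reaching $jC_1\sqrt t$ by $e^{-j}$, which proves (\ref{tail}). $\Box$

\medskip
In particular, there is $k_1=k_1(n,\Le)>0$ such that
\begin{equation}\label{expmom}
\E_\xi\exp\Big(k_1\sup_{s\le1}|z_s-z_0|\Big)\le C\qquad\hbox{for all }\xi .
\end{equation}

\noindent{\bf Proof of the upper bound in Theorem~\ref{thm3}.} Here $C$ may depend on $g_1$, and $C_0$ on all the data. By (\ref{expmom}), $\int e^{k_1z}S_tf\,dm\le e^{C(t+1)}\int e^{k_1z}f\,dm$ for $f\ge0$. From (\ref{gup}) we get $\rho\le\Lambda g_1T$ and $T\le e^{\Lambda g_1t}S^1_tT_0$. Duhamel's formula gives $\int e^{k_1z}Z(t)\,dm\le C_0e^{C\Lambda t}$. Since $Z\le1$, it follows that $\int_{z>0}Z(t)\,dm\le C\Lambda t+C_0$. The flow has zero flux through each cross-section, so
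\begin{equation}\label{total}
\int_0^t\!\!\int_\Omega\rho\,dm\,ds=\int_\Omega(Y_0-Y(t))\,dm\le\int_{z<0}Y_0\,dm+\int_{z>0}Z(t)\,dm\le C\Lambda t+C_0 .
\end{equation}
In the original units this gives $\overline V\le CL$. $\Box$

\section{Periodic flows: diffusive estimate}\label{sec:diff}

Let $G_s(z)=(4\pi s)^{-1/2}e^{-z^2/4s}$. For a function $f$ on $\Omega$ put
\[
G_s*f(z)=\int_\Omega G_s(z-z(\xi))f(\xi)\,dm(\xi).
\]
We denote by $\Omega_a$ the block $\{|z-a|\le1\}\subset\Omega$. It has $m$-measure $2$, but contains about $2L$ period cells.

\begin{prop}\label{prop1}
There is an orthogonal projection $\cP$ in $L^2(\Omega)$, commuting with $S_t$, such that for all $t\ge1$, $a\in\R$ and $f\in L^1\cap L^2$,
\begin{equation}\label{lowfr}
\int_{\Omega_a}|S_t\cP f-G_{d_\nu t}*f|\,dm\le Ct^{-1}\|f\|_1,
\end{equation}
\begin{equation}\label{highfr}
\|S_t(1-\cP)f\|_2\le Ce^{-ct}\|f\|_2 .
\end{equation}
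\end{prop}

We use the Bloch decomposition
\[
f=\frac1{2\pi}\int_{-\pi L}^{\pi L}e^{ikz}\hat f_k\,dk,\qquad
\hat f_k(x,y)=\frac1L\sum_{j\in\mathbb Z}e^{-ik(x+j)/L}f(x+j,y).
\]
The functions $\hat f_k$ are periodic, and
\[
\|\hat f_k\|_1\le\|f\|_1,\qquad\int_{\Tm^n}\hat f_k=\int_\Omega e^{-ikz}f\,dm,\qquad\|f\|_2^2=\frac1{2\pi}\int_{-\pi L}^{\pi L}\|\hat f_k\|_2^2\,dk .
\]
The semigroup acts on $\hat f_k$ by $Q_t(k)=e^{-ikz}S_te^{ikz}$. The projection $\cP$ will retain the frequencies $|k|\le k_0$, where $k_0=k_0(n,\Le)\le1$ is chosen below.

\medskip
\noindent{\bf Proof of (\ref{lowfr}).} We follow the spectral method of Nagaev \cite{Na}, keeping track of uniformity. For periodic $\phi$ and $\tilde\phi$,
\[
\int_{\Tm^n}\tilde\phi\,Q_t(k)\phi=\int_{\Tm^n}\phi(\xi)\,\E_\xi\big[e^{-ik(z_t-z_0)}\tilde\phi(\xi_t)\big]d\xi .
\]
By (\ref{expmom}), for $0\le t\le1$ the operator $Q_t(k)$ on $L^1(\Tm^n)$ is analytic and bounded by $C$ in the complex disc $|k|<k_1$. Hence $\|Q_t(k)-Q_t(0)\|\le C|k|$ for $|k|\le k_1/2$.

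Let $\Pi\phi=\int_{\Tm^n}\phi$. By (\ref{nash}), $\|Q_1(0)^j-\Pi\|\le Ce^{-cj}$. So the resolvent of $Q_1(0)$ is bounded, uniformly in $u$, on a fixed small circle about $1$ and on a fixed circle of radius less than one about $0$. These circles enclose its spectrum. By the Neumann series the same is true for $Q_1(k)$ when $|k|\le2k_0$, if $k_0$ is small. Integration over the two circles gives
\[
Q_1(k)^j=e^{-j\lambda(k)}\Pi(k)+O(e^{-cj}).
\]
Here $\lambda(k)$ and the rank-one projection $\Pi(k)$ are analytic and bounded by $C$, with $\lambda(0)=0$ and $\Pi(0)=\Pi$.

The integral $\int Q_1(k)^j1$ equals $\E e^{-ik(z_j-z_0)}$ for a uniformly distributed starting point. Differentiate at $k=0$, use (\ref{mom}), and let $j\to\infty$. This gives $\lambda'(0)=0$ and $\lambda''(0)=2d_\nu$, so $\lambda(k)=d_\nu k^2+O(|k|^3)$. Decrease $k_0$ if necessary, and write $Q_t=Q_1^jQ_s$ with $0\le s<1$. For real $|k|\le k_0$ and $t\ge1$ we obtain
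\begin{equation}\label{nag}
\|Q_t(k)-e^{-d_\nu k^2t}\Pi\|_{L^1\to L^1}\le C(|k|+|k|^3t)e^{-ck^2t}+Ce^{-ct}.
\end{equation}
The integral of the right side over $|k|\le k_0$ is at most $C/t$. Since $L\ge1$, we have $\int_{\Omega_a}|\phi|\,dm\le C\|\phi\|_1$ for periodic $\phi$. The frequencies $|k|>k_0$ contribute at most $Ce^{-ct}\|f\|_1$ to $G_{d_\nu t}*f$. This proves (\ref{lowfr}). $\Box$

\medskip
By (\ref{nag}), the characteristic function of $(z_t-z_0)/\sqrt{2d_\nu t}$ converges to that of a standard Gaussian, uniformly in $u$. We may therefore fix $\tau=\tau(n,\Le)\ge1$ such that, for a uniformly distributed starting point and either sign,
\begin{equation}\label{clt}
\Pb\big(\pm(z_\tau-z_0)\ge4\pi/k_0\big)\ge1/3 .
\end{equation}

The high frequencies require a different idea. We show that a slowly decaying Bloch wave would force the particle to spend too much time in a set of small measure.

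\medskip
\noindent{\bf Proof of (\ref{highfr}).} Fix $k$ with $k_0\le|k|\le\pi L$, and let $q=k/L$. Consider $\Lambda\cL$ on functions with $w(x+1,y)=e^{iq}w(x,y)$, with the $L^2$ norm over one cell. It generates the adjoint of $S_t$ on this space. We use Wei's form of the Gearhart--Pr\"uss theorem \cite[Theorem 1.3]{Wei}: if $H$ is m-accretive in a Hilbert space, then
\[
\|e^{-tH}\|\le e^{\pi/2-\Psi t},\qquad\Psi=\inf\{\|(H-i\omega)w\|:\ \omega\in\R,\ \|w\|=1\}.
\]
So it suffices to find $\eps=\eps(n,\Le)>0$ for which no $w$ and $\omega\in\R$ satisfy
\begin{equation}\label{quasi}
\|w\|_2=1,\qquad\|\Lambda\cL w+i\omega w\|_2<\eps .
\end{equation}
Suppose that they do. By density we may take $w$ smooth, and by complex conjugation we may take $\omega\ge0$.

{\it Step 1. The wave is nearly constant on a cell.} Let $\eta=\sqrt{\eps/\Lambda}$. The real part of $\langle\Lambda\cL w+i\omega w,w\rangle$ gives $\|\nabla w\|_2\le C\eta$. The Poincar\'e inequality on two adjacent cells gives $|e^{iq}-1|\le C\eta$, so $|q|\le C\eta$. After multiplying $w$ by a constant of modulus one, the periodic function $\varphi=e^{-iqx}w$ satisfies
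\[
\|\varphi-1\|_{H^1}\le C\eta .
\]
The imaginary part of the same product gives $\omega\le\eps+\Lambda U\|\nabla w\|_2$. Then (\ref{quasi}) implies $\|\varphi-1\|_{H^2}\le C(1+U)\eta$. In case (A), Lemma~\ref{lem2} therefore gives $\bar x$ such that
\begin{equation}\label{gates}
|\varphi-1|\le C\sqrt\eps<1\qquad\hbox{on all the cross-sections }x\in\bar x+\mathbb Z .
\end{equation}

{\it Step 2. Choice of a trajectory.} Start the particle from the uniform distribution on a cell, so that it is stationary modulo the period. Set
\[
\Phi_t=\omega t+k(z_t-z_0),\qquad N_t=e^{i\Phi_t}\varphi(\xi_t)=e^{i\omega t-ikz_0}w(\xi_t).
\]
By It\^o's formula, the drift of $N_t$ has mean square at most $\eps^2$. Its quadratic variation grows at the mean rate $2\nu\Lambda\|\nabla w\|_2^2\le2\eps$. Hence
\[
\E\sup_{t\le\tau}|N_t-1|^2\le C\eps,\qquad\E\int_0^\tau|\varphi(\xi_t)-1|^2dt\le C\eps/\Lambda .
\]
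Also $q^2\Lambda\le C\eps$. By these bounds and (\ref{clt}), if $\eps$ is small there is a trajectory with all of the following properties:
\begin{gather}
k(z_\tau-z_0)\ge4\pi|k|/k_0,\qquad\sup_{t\le\tau}|N_t-1|\le\frac14,\qquad\sup_{t\le\tau}|q|\sqrt{2\nu\Lambda}\,|B_t|\le\frac12,\label{traj}\\
\int_0^\tau|\varphi(\xi_t)-1|^2dt<\frac1{\pi\Lambda}.\label{short}
\end{gather}

{\it Step 3. Counting the turns of the phase.} We have $\Phi_0=0$ and $\Phi_\tau\ge\omega+|k|+2\pi$. So $\Phi_t$ crosses at least $(\omega+|k|)/2\pi$ of the intervals $[\pi/2,3\pi/2]+2\pi j$. For each of them choose a time interval during which $\Phi_t$ stays inside it and goes from its lower end to its upper end. During such a crossing
\begin{equation}\label{bad}
|\varphi(\xi_t)-1|\ge|e^{-i\Phi_t}-1|-|N_t-1|\ge\sqrt2-\tfrac14>1 .
\end{equation}

Let $\delta t$ be the duration of a crossing. In case (A), (\ref{gates}) and (\ref{bad}) confine the particle between two consecutive sections. Then $kz_t=qx_t$ changes by at most $|q|\le1$, and so $\pi\le\omega\,\delta t+1$. In case (B) we have $U\le L$, so the drift of $\Phi_t$ is at most $\omega+|k|\Lambda$. By (\ref{traj}), $\pi\le(\omega+|k|\Lambda)\delta t+1$.

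In both cases $\delta t\ge2/(\omega+|k|\Lambda)$. The total time during which (\ref{bad}) holds is thus at least
\[
\frac{\omega+|k|}{\pi(\omega+|k|\Lambda)}\ge\frac1{\pi\Lambda}.
\]
This contradicts (\ref{short}). $\Box$

\medskip
For later use we note that Proposition~\ref{prop1} implies
\begin{equation}\label{smooth}
\int_{\Omega_a}|S_tf|\,dm\le Ct^{-1/2}\|f\|_1+Ce^{-ct}\|f\|_2,\qquad t\ge1 .
\end{equation}

\section{The system: reactive estimate}\label{sec:react}

From now on constants may also depend on $E_0$. We regard the initial product $Z_0=1-Y_0$ as part of the source. Let $\mu$ be the measure on $\R\times[0,\infty)$ obtained by projecting
\[
\rho\,dm\,ds+Z_0\,dm\,\delta_0(ds)
\]
onto the variables $(z,s)$. For $r\ge1$ define
\[
\Theta_r(z,t)=\int_{s\le t-r}G_{t-s}(z-\zeta)\,d\mu(\zeta,s),\qquad W_r(z,t)=\int_{s\le t-r}G_{d(t-s)}(z-\zeta)\,d\mu(\zeta,s).
\]
These model the heat and the product that were released at least $r$ time units earlier. Both are non-increasing in $r$ and vanish for $r>t$. The idea of comparing two heat potentials of a common source goes back to Martin and Pierre \cite{MP}; see also \cite{LRR}.

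The first lemma says that a region cannot burn much more fuel than it can hold.

\begin{lemma}\label{lem4}
For $\ell\ge1$ and all $z,t$ we have $\mu([z-\ell,z+\ell]\times[t-\ell^2,t])\le C\ell$.
\end{lemma}
{\bf Proof.} By (\ref{tail}), a particle released in this box is within $C\ell$ of $z$ at time $t$ with probability at least $1/2$. By Duhamel's formula, half of the mass of the box is then at most the integral of $Z(t)$ over $\{|z(\xi)-z|\le C\ell\}$. Now use $Z\le1$. $\Box$

\medskip
Summing over boxes, we get for fixed $c>0$ and all $R\ge1$, $N\ge0$,
\begin{equation}\label{sum}
\int_{|\zeta-z|\ge N\sqrt R,\ \,t-4R\le s\le t}e^{-c|\zeta-z|/\sqrt R}\,d\mu(\zeta,s)\le C\sqrt R\,e^{-cN}.
\end{equation}
By (\ref{total}), the reaction contributes a finite mass to $\mu$ up to any finite time. Hence $\Theta_r$ and $W_r$ are continuous in $z$. For $t\ge r$ they tend to $1$ as $z\to-\infty$, and to $0$ as $z\to+\infty$.

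\begin{lemma}\label{lem5}
For $1\le r\le t$ and all $z$,
\[
\int_{\Omega_z}|S^1_rT(t-r)-\Theta_r(z,t)|\,dm+\int_{\Omega_z}|S^\kappa_rZ(t-r)-W_r(z,t)|\,dm\le Cr^{-1/4}.
\]
\end{lemma}
{\bf Proof.} By Duhamel's formula, $S^\kappa_rZ(t-r)$ is the field produced at time $t$ by the part of the source with $s\le t-r$. The same holds for $S^1_rT(t-r)$, with the extra term $S_t^1(T_0-Z_0)$. This term contributes at most $Ct^{-1/2}$ by (\ref{smooth}). Split the source into the slabs $R\le t-s<2R$, where $R=2^jr$ and $j\ge0$. It suffices to bound the error from one slab by $CR^{-1/4}$.

Sources with $|\zeta-z|>R^{3/4}$ contribute at most $C\sqrt R\exp(-cR^{1/4})$, both to the true field and to the Gaussian potential. This follows from (\ref{tail}) and (\ref{sum}).

Let $\rho'$ be the remaining part of the slab. Its mass is $M\le CR^{3/4}$, by Lemma~\ref{lem4}. Let $f^\nu$ be the field produced by $\rho'$ with diffusivity $\nu$. We claim that
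\begin{equation}\label{l2}
\|f^\nu(t-R)\|_2^2\le CM,\qquad\nu\in\{1,\kappa\}.
\end{equation}
Indeed, $0\le f^\kappa\le Z\le1$, so the energy identity gives
\[
\frac12\|f^\kappa(t-R)\|_2^2+\Lambda\kappa\int_0^{t-R}\|\nabla f^\kappa\|_2^2\,ds\le M .
\]
The difference $f^1-f^\kappa$ solves the equation with diffusivity one, zero initial data, and source $\Lambda(1-\kappa)\Delta f^\kappa$. Its squared norm is therefore at most $C\Lambda\int\|\nabla f^\kappa\|_2^2ds\le CM$. This proves (\ref{l2}).

Now write
\[
f^\nu(t)=\int S_{t-s}\cP\rho'(s)\,ds+S_R(1-\cP)f^\nu(t-R).
\]
By (\ref{lowfr}), the first term differs from the Gaussian potential of $\rho'$ by at most $CM/R$ in $L^1(\Omega_z)$. That potential varies by at most $CM/R$ over $\Omega_z$. By (\ref{highfr}) and (\ref{l2}), the second term contributes at most $Ce^{-cR}\sqrt M$. The total error is at most $CR^{-1/4}$. $\Box$

\medskip
The next lemma is the reactive estimate. It states that where old heat is present, the fuel is gone.

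\begin{lemma}\label{lem6}
Let $8\le r\le t$ and $\eps,\gamma>0$. Suppose that $g\ge\gamma$ on $[\Theta_r(z,t)-\eps,\infty)$. Then
\[
W_{r^{1/3}}(z,t)\ge1-C\big(r^{-1/12}+r^{-1/6}\eps^{-1}+r^{-1/4}\gamma^{-1}\big).
\]
\end{lemma}
{\bf Proof.} Write $\Theta=\Theta_r(z,t)$. Let ${\cal Q}=\{\xi:|z(\xi)-z|\le r^{1/4}\}$, and let $\sigma\in[r^{1/3},2r^{1/3}]$, so that $\sigma\le r/2$.

The potentials $\Theta_{r-\sigma}(z',t-\sigma)$ and $\Theta$ involve the same sources, namely those with $s\le t-r$. The $z$ and $t$ derivatives of their common extension are $O(r^{-1/2})$ and $O(r^{-1})$, by (\ref{sum}) summed over dyadic slabs. So the two values differ by at most $Cr^{-1/4}$ when $|z'-z|\le r^{1/4}$.

We have $T(t-\sigma)\ge S^1_{r-\sigma}T(t-r)$. Applying Lemma~\ref{lem5} on $O(r^{1/4})$ blocks that cover ${\cal Q}$, we obtain $\int_{\cal Q}(\Theta-T(t-\sigma))_+dm\le C$. Hence $T(t-\sigma)\ge\Theta-\eps$ on ${\cal Q}$, outside a set of measure at most $C/\eps$. Where this inequality holds, $Y\le\rho/\gamma$.

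By Lemma~\ref{lem4}, the integral of $\rho$ over ${\cal Q}$ and over the given range of $\sigma$ is at most $Cr^{1/4}$. So for some $\sigma$ in this range
\[
\int_{\cal Q}Y(t-\sigma)\,dm\le C\eps^{-1}+Cr^{-1/12}\gamma^{-1}.
\]
Apply (\ref{smooth}) to the part of $Y(t-\sigma)$ inside ${\cal Q}$, and (\ref{tail}) to the part outside. Since $0\le Y\le1$, we get
\[
\int_{\Omega_z}S^\kappa_\sigma Y(t-\sigma)\,dm\le Cr^{-1/6}\big(\eps^{-1}+r^{-1/12}\gamma^{-1}\big)+Cr\exp(-cr^{1/12}).
\]
Finally, $S^\kappa_\sigma Y=1-S^\kappa_\sigma Z$. Lemma~\ref{lem5}, with $\sigma$ in place of $r$, gives the stated bound for $W_\sigma(z,t)$. It remains to note that $W_{r^{1/3}}\ge W_\sigma$. $\Box$

\medskip
This already suffices for ignition kinetics.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm4}.} We have $\theta+2\eps\le\sqrt d\le1$. Then $G_s\ge\sqrt d\,G_{ds}$, so $\Theta_r\ge\sqrt d\,W_r$. Given $t\ge r$, choose $z$ with $W_r(z,t)=1-\eps$. At this point $\Theta_r\ge\theta+\eps$. If $r$ is large, Lemma~\ref{lem6} with $\gamma=g_0$ gives $W_{r^{1/3}}(z,t)\ge1-\eps/2$. Therefore
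\[
\eps/2\le W_{r^{1/3}}(z,t)-W_r(z,t)\le Cr^{-1/6}\mu(\R\times(t-r,t]).
\]
This proves (\ref{goal}) with $\tau_0=r$, for a large $r$ that depends only on the stated parameters. $\Box$

\section{The system: depletion estimate}\label{sec:depl}

When $d>1$ there is no inequality of the form $\Theta_r\ge cW_r$. Distant sources at many different scales could together deplete the fuel at a point while hardly heating it. We now show that this does not happen ahead of the flame. The argument applies to every $d$. Constants may now depend on $g_0$ and $A$ as well.

Let $r_0\ge8$ be a large number, to be fixed in Section~\ref{sec:put}. The constants $C,c$ do not depend on it. Set
\[
\ell=\sqrt{r_0},\qquad a(r)=\frac{32A}{\log r}.
\]
Call a point $(z,t)$ {\it hot} if $\Theta_r(z,t)\ge a(r)$ for some $r\ge r_0$. Define the {\it ignition time} $h(z)$ as the first $t\in\{r_0,2r_0,\dots\}$ for which $(z,t)$ is hot, and set $h(z)=\infty$ if there is none. Points with $t\le0$ are never hot. The threshold $a(r)$ decreases with $r$ because older heat is spread more widely and has more time to act.

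\begin{lemma}\label{lem7}
Let $t\in\{r_0,2r_0,\dots\}$, and suppose that
\begin{equation}\label{cone}
h(\zeta)\ge t-2r_0\lceil|\zeta-z|/\ell\rceil\qquad\hbox{for all }\zeta\in\R .
\end{equation}
Then $W_{3r_0}(z',t+r_0)\le C(\log r_0)^{-c}$ whenever $|z'-z|\le\ell$.
\end{lemma}
{\bf Proof.} Let $t_1=t-r_0$ and $\delta=6d$, and write $\sigma=t_1-s$ for the age of a source at time $t_1$. The potential in question involves exactly the sources with $\sigma\ge r_0$. For these, $\sigma\le\sigma+2r_0\le3\sigma$ and $|z'-z|^2\le\sigma$. Hence $G_{d(\sigma+2r_0)}(z'-\zeta)\le CG_{\delta\sigma}(z-\zeta)$, and it suffices to estimate
\[
J=\int_{\sigma\ge r_0}G_{\delta\sigma}(z-\zeta)\,d\mu .
\]
For any $\lambda\ge1$ we have
\[
G_{\delta\sigma}(x)\le C\lambda\,G_\sigma(x)+C\lambda^{-1/(2\delta)}G_{2\delta\sigma}(x).
\]
Indeed, the first term suffices where $e^{-x^2/4\sigma}\ge1/\lambda$, and the second suffices elsewhere. We choose $\lambda=(\log\sigma)^{1/2}$ and obtain $J\le CJ_1+CJ_2$, where
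\[
J_1=\int_{\sigma\ge r_0}(\log\sigma)^{1/2}G_\sigma(z-\zeta)\,d\mu,\qquad J_2=\int_{\sigma\ge r_0}(\log\sigma)^{-1/(4\delta)}G_{2\delta\sigma}(z-\zeta)\,d\mu .
\]

{\it The term $J_1$.} By (\ref{cone}), the point $(z,t_1)$ is not hot. Split the ages at the values $r_i=r_0^{2^i}$. Then
\[
J_1\le\sum_{i\ge0}(\log r_{i+1})^{1/2}\,\Theta_{r_i}(z,t_1)\le\sum_{i\ge0}(2^{i+1}\log r_0)^{1/2}\frac{32A}{2^i\log r_0}\le C(\log r_0)^{-1/2}.
\]

{\it The term $J_2$.} For $R=2^jr_0$ let $I_j$ be the integral of $G_{2\delta\sigma}(z-\zeta)$ over the slab $R\le\sigma<2R$. We claim that
\begin{equation}\label{Ij}
I_j\le\frac C{\log R}+C\exp(-c2^{j/2}).
\end{equation}
For $j\le2$ this follows from (\ref{sum}), so let $j\ge3$. If $|\zeta-z|\le2^{j-3}\ell$, then (\ref{cone}) gives $h(\zeta)\ge t-R/4$. Hence $(\zeta,t_1-R/2)$ is not hot, and $\Theta_{R/2}(\zeta,t_1-R/2)<a(R/2)$. This implies
\[
\mu\big([\zeta-\sqrt R,\zeta+\sqrt R]\times(t_1-2R,t_1-R]\big)\le\frac{C\sqrt R}{\log R}.
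\]
Summing over such boxes, we see that the sources with $|\zeta-z|\le2^{j-3}\ell$ contribute at most $C/\log R$ to $I_j$. The other sources satisfy $|\zeta-z|>2^{j/2-3}\sqrt R$. By (\ref{sum}) they contribute at most $C\exp(-c2^{j/2})$. This proves (\ref{Ij}).

Since $\log R=\log r_0+j\log2$, we conclude that
\[
J_2\le C\sum_{j\ge0}(\log r_0+j\log2)^{-1-1/(4\delta)}+C(\log r_0)^{-1/(4\delta)}\le C(\log r_0)^{-1/(4\delta)}.\qquad\Box
\]

\section{The system: putting the estimates together}\label{sec:put}

At a point that has just ignited, Lemma~\ref{lem6} says that the fuel is soon gone. Lemma~\ref{lem7} says that it was not consumed long ago. So it must be burned near that point, and the heat released ignites the neighboring points. The next proposition makes this into an induction.

\begin{prop}\label{prop2}
There are $K$ and $r_0$, depending only on $n$, $\Le$, $g_0$, $A$ and $E_0$, with the following property. If $h(z)=t<\infty$, then
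\begin{equation}\label{burn}
\mu\big([z-K\ell,z+K\ell]\times[t-2r_0,t+r_0]\big)\ge\ell,
\end{equation}
\begin{equation}\label{lip}
h(z')\le t+2r_0\qquad\hbox{for }|z'-z|\le\ell .
\end{equation}
\end{prop}
{\bf Proof.} We use induction on $t/r_0$. Suppose that (\ref{lip}) holds at all points whose ignition time is less than $t$; for $t=r_0$ there are no such points. Then $\min(h,t)$ changes by at most $2r_0$ between any two points at distance at most $\ell$. If $h(z)=t$, this gives (\ref{cone}). By Lemma~\ref{lem7}, for large $r_0$,
\begin{equation}\label{old}
W_{3r_0}(z',t+r_0)\le1/8\qquad\hbox{for }|z'-z|\le\ell .
\end{equation}

Since $(z,t)$ is hot, $\Theta_r(z,t)\ge a(r)$ for some $r\in[r_0,t]$. For $\sigma\ge r_0$ and $|b|\le\ell$, the inequality $(x+b)^2/(\sigma+r_0)\le x^2/\sigma+b^2/r_0$ gives
\[
G_{\sigma+r_0}(x+b)\ge2^{-1/2}e^{-1/4}G_\sigma(x)\ge\tfrac12G_\sigma(x).
\]
Hence $\Theta_r(z',t+r_0)\ge a(r)/2$ for $|z'-z|\le\ell$. We apply Lemma~\ref{lem6} at $(z',t+r_0)$ with $\eps=a(r)/4$. By (\ref{arr}) we may take
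\[
\gamma=g_0e^{-4A/a(r)}=g_0r^{-1/8}.
\]
The error in Lemma~\ref{lem6} is then at most $Cr^{-1/12}$. For large $r_0$ we obtain
\begin{equation}\label{new}
W_1(z',t+r_0)\ge7/8\qquad\hbox{for }|z'-z|\le\ell .
\end{equation}

Subtract (\ref{old}) from (\ref{new}) and integrate over $z'$. This gives
\[
\frac32\,\ell\le\int_{t-2r_0<s\le t+r_0-1}p(\zeta,s)\,d\mu,\qquad p(\zeta,s)=\int_{z-\ell}^{z+\ell}G_{d(t+r_0-s)}(z'-\zeta)\,dz'.
\]
In this range $p\le\min(1,Ce^{-|\zeta-z|/\ell})$. By (\ref{sum}), the region $|\zeta-z|>K\ell$ contributes at most $C\ell e^{-K}$. We fix $K$, independently of $r_0$, so that this is at most $\ell/2$. Then (\ref{burn}) follows.

At time $t+2r_0$ the sources in (\ref{burn}) have ages between $r_0$ and $4r_0$. So for $|z'-z|\le\ell$,
\[
\Theta_{r_0}(z',t+2r_0)\ge\ell\,(16\pi r_0)^{-1/2}e^{-(K+1)^2/4}=(16\pi)^{-1/2}e^{-(K+1)^2/4}.
\]
The right side does not depend on $r_0$, so it exceeds $a(r_0)$ when $r_0$ is large. Then $(z',t+2r_0)$ is hot, and (\ref{lip}) holds. None of the requirements on $r_0$ depends on $z$, $t$ or $u$, so the induction is complete. $\Box$

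\medskip
\noindent{\bf Proof of Theorem~\ref{thm3}.} The upper bound was proved in Section~\ref{sec:corr}, so it remains to prove (\ref{goal}). We have $\Theta_{r_0}(z,r_0)\to1$ as $z\to-\infty$, and $a(r_0)<1$. Hence $h(z)=r_0$ for all sufficiently negative $z$. On the other hand, a hot point $(z,t)$ satisfies $\Theta_{r_0}(z,t)\ge a(t)$. For fixed $t$ this fails when $z$ is large, so $h(z)\to\infty$ as $z\to+\infty$.

Let $t\ge0$. Start from a point where $h=r_0$ and move to the right in steps of length $\ell$. By (\ref{lip}), $h$ increases by at most $2r_0$ at each step. So we reach a point $z$ with
\[
t+3r_0\le h(z)\le t+5r_0 .
\]
The box in (\ref{burn}) for this point lies in $\R\times[t+r_0,t+6r_0]$, where $\mu$ comes from the reaction alone. Therefore
\[
\int_t^{t+6r_0}\!\!\int_\Omega\rho\,dm\,ds\ge\ell\ge1 .
\]
This is (\ref{goal}) with $\tau_0=6r_0$. $\Box$

\end{document}
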